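# Nonautonomous ultradiscrete $(M_1,M_2)$-Toda lattice and the box–ball system with rectangular carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(M_1,M_2)$-reduction of the nonautonomous discrete two-dimensional Toda lattice is put into a subtraction-free form on a finite lattice and is ultradiscretized. The resulting system is proved to govern every state of Yamada's box–ball system, in which a box holds a column of height $M_2$ and the carrier is a rectangular tableau of arbitrary, time-dependent width. The known correspondence for many kinds of balls and a finite carrier is the case $M_2=1$. The lattice is also solved for arbitrary initial values.

**Keywords:** box–ball system, ultradiscrete Toda lattice, shifted LR transformation, Young tableaux

## 1. Introduction

The box–ball system (BBS) of Takahashi and Satsuma [1] is a cellular automaton in which blocks of balls travel along a row of boxes and scatter as solitons. A state can be recorded by the lengths $Q_n$ of its blocks and the lengths $E_n$ of the gaps between them. These obey the ultradiscrete Toda lattice [2]

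$$Q'_n=\min\Big(E_n,\ \sum_{j\le n}Q_j-\sum_{j<n}Q'_j\Big),\qquad E'_n=E_n-Q'_n+Q_{n+1},$$

a piecewise linear limit of the LR transformation of a product of two bidiagonal matrices. Such a *finite Toda representation* is known for the BBS with

1. many kinds of balls [3];
2. a carrier of finite capacity [4];
3. boxes of larger capacity [5];
4. many kinds of balls together with a finite carrier [6].

Maeda [6] obtained the last case from the $(M,1)$-reduction of the two-dimensional Toda lattice. His matrix has $M$ upper bidiagonal factors and one lower factor, and the shift of the LR transformation becomes the carrier capacity. He also gave a family of particular solutions. He left open the $(M_1,M_2)$-reduction, expecting it to give a nonautonomous version of the multiple dqd algorithm [7].

Several related systems have appeared since. Maeda [8] treated another time direction of the $(M,1)$-reduction. Kobayashi and Tsujimoto [9] introduced the hungry $\epsilon$-BBS, and Yamamoto et al. [10] derived a BBS with numbered boxes and balls from a variant of the hungry Toda lattice. The closest is the skew column RSK dynamics of Imamura, Mucciconi, Sasamoto and Scrimshaw [11]. It acts on interlacing sequences on a cylinder, coordinates of the same kind as ours for $M_1=M_2$, and it has Greene-type formulas for the soliton lengths. Its carrier has unlimited capacity. To our knowledge, no correspondence with a finite carrier has been found for $M_1,M_2\ge2$.

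In this paper we establish one for all $M_1$ and $M_2$. The automaton is Yamada's [12], with boxes in the crystal $B^{M_2,1}$ and carriers in $B^{M_2,S}$; see also [13]. When $M_2\ge2$, blocks of different kinds overlap and the carrier acts by Schensted insertion, so the counting argument of [6] is not available. We describe the carrier by a minimization problem and show that its minimizers come from non-intersecting loops on a cylinder.

Three earlier ideas guide the proof. Frieden [14] described rectangular tableaux by Plücker coordinates, and our function $\pi$ in section 4.2 is a combinatorial counterpart of these. Kuniba, Sakamoto and Yamada [15] related ultradiscrete tau functions to sums of energies. Lam, Pylyavskyy and Sakamoto [16] expressed soliton lengths through cylindric networks. We do not use the theorems of these papers.

Section 2 derives and solves the discrete lattice, and section 3 ultradiscretizes it. Section 4 proves the main result, Theorem 4.1. Section 5 lists some remaining problems.

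## 2. $(M_1,M_2)$-reduction

Fix positive integers $M_1,M_2,N$, and put $K=M_1+M_2$ and $[n]=\{0,\dots,n-1\}$. The index $k$ is read modulo $K$. We write $A_{I,J}$ for the minor of a matrix $A$ with rows $I$ and columns $J$, and $A_I=A_{I,I}$. The time $t$ is omitted when it is fixed, and a prime refers to time $t+1$.

### 2.1. Nonautonomous discrete finite lattice

Let $\boldsymbol\phi^{(k_1,k_2)}$ be the vector of monic biorthogonal polynomials for the moments $m_{k_1+i,k_2+j}$. Let $\tau_n$ be the moment determinants and $h_n=\tau_{n+1}/\tau_n$. By [6, section 2],

$$z\boldsymbol\phi^{(k_1+1,k_2)}=R\boldsymbol\phi^{(k_1,k_2)},\qquad \boldsymbol\phi^{(k_1,k_2-1)}=L\boldsymbol\phi^{(k_1,k_2)},$$

where $R$ and $L$ are bidiagonal and their entries are ratios of the $h_n$. We impose

$$m_{i+M_1,j}=m_{i,j+M_2},\qquad m^{(t+1)}_{i,j}=m^{(t)}_{i+M_1,j}-s^{(t)}m^{(t)}_{i,j}.$$

Then $M_1$ steps with $R$ followed by $M_2$ steps with $L$ return to the starting point. The product $H$ of these matrices represents multiplication by $z^{M_1}$, so a time step multiplies $\tau_n$ by $(H-s)_{[n]}$. This leads to the following finite system, which we take as the definition.

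The variables are $h_n^{(k,t)}$ with $n\in[N]$. Let $F^{(k)}$ be the $N\times N$ bidiagonal matrix with entries

$$\begin{aligned}
F^{(k)}_{n,n}&=q^{(k)}_n=h^{(k)}_n/h^{(k-1)}_n,& F^{(k)}_{n,n+1}&=1&&(1\le k\le M_1),\\
F^{(k)}_{n+1,n}&=e^{(k)}_n=h^{(k)}_{n+1}/h^{(k-1)}_n,& F^{(k)}_{n,n}&=1&&(M_1<k\le K).
\end{aligned}$$

These relations link the $h$'s along paths without cycles, so arbitrary positive $q$ and $e$ can occur. Put $H^{(k)}=F^{(k+K)}\cdots F^{(k+1)}$. The *nonautonomous discrete $(M_1,M_2)$-Toda lattice* is

$$h^{(k,t+1)}_n=h^{(k,t)}_n\,\frac{\Delta^{(k,t)}_{n+1}}{\Delta^{(k,t)}_n},\qquad \Delta^{(k,t)}_n=\big(H^{(k,t)}-s^{(t)}\big)_{[n]}.\tag{2.1}$$

For $M_2=1$ the moments evolve as in [6, section 3], and (2.1) is the nonautonomous discrete hungry Toda lattice.

**Theorem 2.1.** *Suppose that no $\Delta^{(k)}_n$ vanishes. Factorize $H^{(k)}-s=\tilde L^{(k)}\tilde R^{(k)}$ with $\tilde L^{(k)}$ unit lower triangular and $\tilde R^{(k)}$ upper triangular. Then (2.1) gives*

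$$F'^{(k)}=(\tilde L^{(k)})^{-1}F^{(k)}\tilde L^{(k-1)}=\tilde R^{(k)}F^{(k)}(\tilde R^{(k-1)})^{-1}.$$

*In particular $H'^{(k)}=(\tilde L^{(k)})^{-1}H^{(k)}\tilde L^{(k)}$, which is the shifted LR transformation.*

*Proof.* The two expressions agree because $H^{(k)}F^{(k)}=F^{(k)}H^{(k-1)}$. The diagonal entries of $\tilde R^{(k)}$ are $r_n^{(k)}=\Delta^{(k)}_{n+1}/\Delta^{(k)}_n$.

Let $k\le M_1$. The first expression has ones on the superdiagonal and zeros above it. The second is upper triangular with diagonal $q^{(k)}_nr^{(k)}_n/r^{(k-1)}_n$.

Let $k>M_1$. The first expression is unit lower triangular. The second has subdiagonal $e^{(k)}_nr^{(k)}_{n+1}/r^{(k-1)}_n$ and zeros below it. In both cases these are the entries prescribed by (2.1). ∎

### 2.2. Subtraction-free form

Put $\chi_k=0$ for $1\le k\le M_1$ and $\chi_k=1$ for $M_1<k\le K$. A *profile* is a function $\lambda\colon\mathbb Z/K\mathbb Z\to\mathbb Z$ such that

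$$\bar\lambda(k):=\chi_k+\lambda(k-1)-\lambda(k)\in\{0,1\}\quad\text{for all }k.$$

We identify $\bar\lambda$ with an $M_2$-element subset of $\{1,\dots,K\}$. It determines $\lambda$ up to a constant. The step from $k-1$ to $k$ is called *up* if $\bar\lambda(k)=0$ and *down* otherwise. Profiles are ordered pointwise and are closed under minimum $\wedge$ and maximum $\vee$. We need two facts about them.

- Let $\iota_k$ be the profile with $\iota_k(k)=0$ and $\bar\iota_k=\{k-M_2+1,\dots,k\}$. For every profile $\lambda$, the difference $\lambda-\iota_k$ is *unimodal*: it weakly increases from $k-M_2$ to $k$ and weakly decreases from $k$ to $k+M_1$. Hence $\lambda\le\iota_k+w$ if and only if $\lambda(k)\le w$. In particular $\iota_k\ge0$.
- If $\mu\le\lambda$ and $\mu\ne\lambda$, then $\lambda-\mathbf 1_j$ is a profile $\ge\mu$ for some $j$, where $\mathbf 1_j$ is the indicator of $j$. To find $j$, start where $\mu<\lambda$ and climb along $\lambda$ to a peak. The strict inequality persists on the way.

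A *loop* is a profile $\gamma$ with values in $[N]$. It passes through the *cells* $(k,\gamma(k))$. Its weight $\omega(\gamma)=\prod_kF^{(k)}_{\gamma(k),\gamma(k-1)}$ has a factor $q$ or $e$ for each up step and a factor $1$ for each down step. A *family* is a possibly empty set of loops with no common cell. The loops of a family are totally ordered.

**Theorem 2.2.** *For $J\subset[N]$,*

$$(H^{(k)}-s)_J=\sum_\Gamma(-s)^{|J|-|\Gamma|}\prod_{\gamma\in\Gamma}\omega(\gamma),\tag{2.2}$$

*where $\Gamma$ runs over the families with $\gamma(k)\in J$ for all $\gamma\in\Gamma$. Thus (2.1) is subtraction-free for $s<0$.*

*Proof.* The left side is $\sum_{I\subset J}(-s)^{|J|-|I|}H^{(k)}_I$. By the Lindström–Gessel–Viennot lemma, $H_I^{(k)}$ is the weighted sum over systems of disjoint paths from $I$ to $I$ through the $K$ bidiagonal layers. Disjoint paths keep their order, so each path closes into a loop. ∎

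### 2.3. Solutions

We use the following classical facts [17, chapters 2 and 5].

- A nonsingular totally nonnegative matrix with positive super- and subdiagonal is oscillatory. Some power of it is totally positive, and its eigenvalues are positive and simple.
- Call a triangular matrix *positive* if all its minors that are not forced to vanish are positive. A lower triangular matrix $A$ is positive if all $A_{J,[n]}>0$. The transposed statement holds for upper triangular matrices.

For positive initial values, $H^{(k,0)}$ is oscillatory. Write $H^{(k,0)}=P\operatorname{diag}(z_0,\dots,z_{N-1})P^{-1}$ with $z_0>\dots>z_{N-1}>0$. The $z_i$ do not depend on $k$. For $|I|=n$ put

$$w^{(k)}_I=P_{[n],I}\,(P^{-1})_{I,[n]},\qquad \tau^{(k,t)}_n=h^{(k,t)}_0\cdots h^{(k,t)}_{n-1}.$$

**Theorem 2.3.** *For any positive initial values, all $w_I^{(k)}$ are positive. If $s^{(t)}<z_{N-1}$ for all $t$, then (2.1) has a positive solution for all $t\ge0$, given by*

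$$\tau^{(k,t)}_n=\tau^{(k,0)}_n\sum_{|I|=n}w^{(k)}_I\prod_{i\in I}\prod_{j=0}^{t-1}(z_i-s^{(j)}).\tag{2.3}$$

*Proof.* Apply Perron's theorem to the compound matrices of a totally positive power of $H^{(k,0)}$. After changing signs of columns of $P$, all $P_{J,[n]}$ and $(P^{-1})_{[n],J}$ are positive. So there are triangular factorizations $P=L_1U_1$ and $P^{-1}=L_2U_2$ with positive diagonals, in which $L_1$ and $U_2$ are positive.

By the Cauchy–Binet formula, $U_2L_1=L_2^{-1}U_1^{-1}$ is totally positive. Hence $L_2^{-1}$ and $U_1^{-1}$ are positive, by the same criterion. Jacobi's complementary minor formula now shows that $(U_1)_{[n],I}$ and $(L_2)_{I,[n]}$ are nonzero, both with sign $(-1)^{\sum I-\sum[n]}$. Their product is a positive multiple of $w_I^{(k)}$.

Suppose that the solution exists up to time $t$. Theorem 2.1 gives, by induction,

$$\prod_{j=0}^{t}(H^{(k,0)}-s^{(j)})=\tilde L^{(k,0)}\cdots\tilde L^{(k,t-1)}\,(H^{(k,t)}-s^{(t)})\,\tilde R^{(k,t-1)}\cdots\tilde R^{(k,0)}.$$

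The minor on $[n]$ of the right side is $\prod_{j\le t}\Delta_n^{(k,j)}$. That of the left side is the sum in (2.3) at time $t+1$, which is positive. So the next step is defined and satisfies (2.3). ∎

If the shifts are also bounded below, the term $I=[n]$ dominates as $t\to\infty$. Then every $q^{(k,t)}_n$ converges and every $e_n^{(k,t)}$ tends to zero. Thus (2.1) is a convergent shifted version of the multiple dqd algorithm.

## 3. Ultradiscretization

### 3.1. Nonautonomous ultradiscrete finite lattice

Put $h=\theta^X$, $q=\theta^Q$, $e=\theta^E$ and $s=-\theta^S$, and let $\theta\to+0$. Then

$$Q^{(k)}_n=X^{(k)}_n-X^{(k-1)}_n\quad(1\le k\le M_1),\qquad E^{(k)}_n=X^{(k)}_{n+1}-X^{(k-1)}_n\quad(M_1<k\le K).$$

Let $\Omega(\gamma)$ be the sum of the increments of $X$ over the up steps of a loop $\gamma$. It is a sum of $Q$'s and $E$'s. By (2.2), the limit of (2.1) is

$$X^{(k,t+1)}_n=X^{(k,t)}_n+G^{(k,t)}_{n+1}-G^{(k,t)}_n,\tag{3.1}$$

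where $G_n^{(k)}=G^{(k)}_{[n]}$ and

$$G^{(k)}_J=\min_\Gamma\Big(\sum_{\gamma\in\Gamma}\Omega(\gamma)+(|J|-|\Gamma|)\,S\Big).$$

Here $\Gamma$ ranges as in (2.2) and $S=S^{(t)}$. We call (3.1) the *nonautonomous ultradiscrete $(M_1,M_2)$-Toda lattice*. Since $G$ depends only on $Q$ and $E$, these variables satisfy a closed system. For $M_2=1$ it is the lattice of [6, section 4].

The minima can be computed by a local recurrence. Let $\Xi(\lambda)$ be the minimum of $\sum_{\gamma\in\Gamma}(\Omega(\gamma)-S)$ over the families whose loops are all $\le\lambda$. Then $G^{(k)}_n=nS+\Xi(\iota_k+n-1)$. Distinguishing whether the top loop equals $\lambda$ gives

$$\Xi(\lambda)=\min\Big(\Xi(\lambda-1)+\Omega(\lambda)-S,\ \min_j\Xi(\lambda-\mathbf 1_j)\Big).\tag{3.2}$$

The first term is present only if $\lambda$ is a loop, and $j$ runs over the peaks of $\lambda$. The recurrence starts from $\Xi(\lambda)=0$ for profiles that take a negative value.

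To treat all initial values, regard $\theta$ as a positive infinitesimal in the real closed field of Hahn series $\mathbb R((\theta^{\mathbb R}))$. For fixed $M_1,M_2,N,t$, Theorems 2.1–2.3 are first-order statements, so they hold in this field by Tarski's principle. Its valuation satisfies $\operatorname{val}(a+b)=\min(\operatorname{val}a,\operatorname{val}b)$ for positive $a$ and $b$. With $h^{(k,0)}_n=\theta^{X_n^{(k,0)}}$, define

$$Z_i=\operatorname{val}z_i,\qquad W^{(k)}_I=\operatorname{val}w^{(k)}_I,\qquad T^{(k,t)}_n=\sum_{i<n}X^{(k,t)}_i.$$

**Theorem 3.1.** *For arbitrary real initial values and parameters, the solution of (3.1) is*

$$T^{(k,t)}_n=T^{(k,0)}_n+\min_{|I|=n}\Big(W^{(k)}_I+\sum_{i\in I}\sum_{j=0}^{t-1}\min(Z_i,S^{(j)})\Big).\tag{3.3}$$

*Moreover $Z_0\le\dots\le Z_{N-1}$, and at every time*

$$Z_0+\dots+Z_{m-1}=\min_{|\Gamma|=m}\sum_{\gamma\in\Gamma}\Omega(\gamma)\qquad(1\le m\le N).\tag{3.4}$$

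*Proof.* By (2.2), the valuations of the solution of (2.1) obey (3.1). All terms of (2.3) are positive, so taking valuations gives (3.3). For (3.4), take valuations in $\sum_{|I|=m}H_I^{(k,t)}=\sum_{|I|=m}\prod_{i\in I}z_i$. ∎

This is more general than [6, Theorem 4.1] even for $M_2=1$. For two blocks and two kinds of balls, the inequalities assumed there force each kind to occur at least as often as the length of the shorter soliton.

### 3.2. Interlacing arrays

The cells $(k,n)$ with a fixed $k$ form the $k$th *diagonal*. Arrange the cells of the diagonals $k-1$ and $k$ in the *zigzag*

$$(k-1,0),\,(k,0),\,(k-1,1),\dots\quad\text{if }\chi_k=0,\qquad (k,0),\,(k-1,0),\,(k,1),\dots\quad\text{if }\chi_k=1.$$

A function $\lambda$ with $0\le\lambda\le N$ is a profile exactly when the cells $(k,n)$ with $n<\lambda(k)$ form an initial segment of every zigzag. A function with values in $[N]$ is a loop exactly when its two cells in each zigzag are neighbours.

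We call $X$ *interlacing* if it weakly increases along every zigzag. Such arrays are cylindric partitions in the sense of [18]. In an interlacing array, $X$ weakly increases on up steps and weakly decreases on down steps.

**Lemma 3.2.** *If $X$ is interlacing, then $X'^{(k)}_{n-1}\le X'^{(k)}_n$ for $1\le n\le N-1$.*

*Proof.* Omit the superscript $k$, and put $J=[n-1]\cup\{n\}$ and $B=H-s$. The Desnanot–Jacobi identity reads

$$\Delta_{n+1}\Delta_{n-1}=\Delta_nB_J-B_{[n],J}B_{J,[n]}.$$

We have $B_{[n],J}=\sum_{I\subset[n-1]}(-s)^{n-1-|I|}H_{I\cup\{n-1\},I\cup\{n\}}\ge0$, and likewise $B_{J,[n]}\ge0$. Hence $G_{n+1}+G_{n-1}\ge G_n+G_J$. It remains to show that

$$G_n\le G_J+X_n-X_{n-1}.$$

Take an optimal family for $G_J$. If it avoids the cell $(k,n)$, the inequality is clear. Otherwise replace its top loop $\gamma$ by $\gamma^*=\gamma\wedge(\iota_k+n-1)$. This loop passes through $(k,n-1)$ and lies strictly above the other loops. It equals $\gamma-1$ on the arc $A\ni k$ where $\gamma=\iota_k+n$, and equals $\gamma$ elsewhere.

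If $A$ is the whole circle, each of the two loops has a single ascent, which starts on diagonal $k$. The ascent of $\gamma^*$ ends at a value no larger than that of $\gamma$.

If $A$ is a proper arc, consider the steps that meet $A$. Among them $\gamma$ ascends from $(k,n)$ to a last cell of $A$, with value $Y$, and then steps down to a cell with value $Y^*\le Y$. The loop $\gamma^*$ descends to $(k,n-1)$ and then ascends to that same cell. These steps contribute at least $Y-X_n$ to $\Omega(\gamma)$ and exactly $Y^*-X_{n-1}$ to $\Omega(\gamma^*)$.

In both cases $\Omega(\gamma^*)\le\Omega(\gamma)+X_n-X_{n-1}$. ∎

## 4. Connection to the generalized BBS

### 4.1. The automaton and its block coordinates

A *column* is an $M_2$-element subset of $\{1,\dots,K\}$, read as a decreasing word. The letters $1,\dots,M_1$ are balls, and $\{M_1+1,\dots,K\}$ is the *empty* column. A *state* is a sequence $(b_x)_{x\in\mathbb Z}$ of columns, of which all but finitely many are empty.

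A *carrier* of capacity $S$ is a semistandard tableau with $M_2$ rows and $S$ columns, read as the word $c=c_1\cdots c_S$. For each carrier $c$ and column $b$ there is a unique pair of a column $b'$ and a carrier $c'$ such that $cb\equiv b'c'$ in the sense of Knuth equivalence. This is the combinatorial $R$ matrix [19]; see also [14, section 2.2].

In a time step, a carrier of $S^{(t)}$ empty columns enters from the left. It reaches box $x$ as $c^x$ and acts by

$$c^xb_x\equiv b'_xc^{x+1}.\tag{4.1}$$

At an empty box the carrier drops its first column and appends an empty one, so $b'$ is again a state. After reversal of the alphabet this is Yamada's automaton [12]. For $M_2=1$ it is the BBS of [6], with the letter $K$ standing for an empty space.

We lift a state to a sequence of profiles. Put $\beta_x=0$ for $x\ll0$, and let $\beta_x$ be the least profile with $\beta_x\ge\beta_{x-1}$ and $\bar\beta_x=b_x$. For $x\gg0$ the profile $\beta_x$ is a constant $N$, the *number of blocks*. We assume $N\ge1$. The *block coordinates* are the integers $X_0^{(k)}\le\dots\le X^{(k)}_{N-1}$ defined by

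$$\beta_x(k)=\#\{n: X^{(k)}_n\le x\}.\tag{4.2}$$

A ball $k\le M_1$ is present exactly in the intervals $[X_n^{(k-1)},X^{(k)}_n)$, of lengths $Q^{(k)}_n$. A letter $k>M_1$ is absent exactly from the intervals $[X^{(k)}_n,X^{(k-1)}_n)$, which are separated by the distances $E_n^{(k)}$. For $M_2=1$ these are the block and gap lengths of [6].

Conversely, let $X$ be an integer array that weakly increases in $n$. The functions (4.2) are all profiles exactly when $X$ is interlacing. They then form the least lift unless $\beta_x\ge\beta_{x-1}+1$ for some $x$, that is, unless $X$ is constant on a loop. So *states with $N$ blocks correspond bijectively to the interlacing integer arrays with $\Omega(\gamma)>0$ for every loop.*

**Theorem 4.1.** *Let $M_1,M_2\ge1$. For every state and every sequence of positive integer capacities $S^{(t)}$, the automaton (4.1) conserves the number of blocks, and its block coordinates satisfy the nonautonomous ultradiscrete $(M_1,M_2)$-Toda lattice (3.1).*

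For example, let $M_1=M_2=2$ and $S=3$. Let the boxes $0,\dots,3$ hold $13,13,24,12$, and let all others hold the empty column $34$. Listing values for $k=0,1,2,3$, we have $N=2$, $X_0=(0,2,4,2)$ and $X_1=(3,4,4,4)$.

The loops are $0000$, $1000$, $1001$, $1100$, $1101$ and $1111$, with weights $4,3,2,2,1,1$. Only the first and the last are disjoint. Hence $G_1=(3,2,1,2)$ and $G_2=4$, so that $X'_0=(3,4,5,4)$ and $X'_1=(4,6,7,6)$. This is the state with $13,12,13,24$ in the boxes $3,\dots,6$.

Rule (4.1) gives the same state. The carriers after boxes $0,\dots,3$ are $(13,34,34)$, $(13,13,34)$, $(13,13,24)$ and $(12,13,24)$. Box 3 receives $13$, and the carrier then unloads.

### 4.2. The carrier as a minimization problem

For $A\subset\mathbb Z/K\mathbb Z$, let $\operatorname{arc}A$ be the number of $k\in A$ with $k-1\notin A$. For profiles $\lambda$ and $\mu$ with difference $\delta=\lambda-\mu$, put

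$$d(\lambda,\mu)=|\bar\lambda\setminus\bar\mu|=\frac12\sum_k|\delta(k)-\delta(k-1)|=\sum_{i\in\mathbb Z}\operatorname{arc}\{\delta\ge i\}.\tag{4.3}$$

This function is symmetric and satisfies the triangle inequality. The last expression gives

$$d(\lambda,\mu)=d(\lambda,\lambda\wedge\mu)+d(\lambda,\lambda\vee\mu),\tag{4.4}$$

$$d(\lambda,\mu)\ge\max\delta-\min\delta,\quad\text{with equality if $\delta$ is unimodal},\tag{4.5}$$

$$d\big(\lambda,\lambda\wedge(\iota_k+w)\big)\le(\lambda(k)-w)_+.\tag{4.6}$$

We identify a column $u$ with its profile normalized by $u(0)=0$. The order of profiles then becomes the entrywise order of columns, so a carrier is a chain $c_1\le\dots\le c_S$. The greatest column is the empty column $0=\iota_0$, and the least is $o=\{1,\dots,M_2\}$.

For $w\ge0$, define the lowered column $u^{\downarrow w}=(u-w)\vee o$. The difference $u-u^{\downarrow w}=\min(w,u-o)$ is unimodal, so $d(u,u^{\downarrow w})\le w$.

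For a word $a=a_1\cdots a_m$ made of columns, define

$$p(a;\lambda)=\min_{u_1\le\dots\le u_m\le\lambda}\ \sum_id(a_i,u_i),\qquad \pi(a;\lambda)=\min_{w\ge-\lambda(0)}\big(p(a;\lambda+w)+Sw\big).$$

In the first formula $\lambda(0)\ge0$ and the $u_i$ are columns. Note that $\pi(a;\lambda+1)=\pi(a;\lambda)-S$.

**Lemma 4.2.** *The functions $p$ and $\pi$ depend only on the Knuth class of $a$. For a carrier $c$, columns $b$ and $u$, and a profile $\lambda$:*

1. $\pi(c;u)=p(c;u)$;
2. $\pi(c;\iota_k)=\sum_ic_i(k)$;
3. $\pi(bc;\lambda)=\pi(c;\lambda)+p(bc;0)$.

*Proof.* By Greene's theorem [20], the greatest length of a union of $M_2$ weakly increasing subsequences is a Knuth invariant. We claim that a subword is such a union exactly when its parts in the $a_i$ are contained in columns $u_1\le\dots\le u_m$.

Given the columns, their rows provide the subsequences. Conversely, let $l_i(k)$ be the greatest length of a strictly decreasing subsequence of the subword, within $a_1\cdots a_i$, that uses only letters $>k$. Then $l_i(0)\le M_2$, and $l_i(k)$ weakly increases with $i$. The difference $l_i(k-1)-l_i(k)$ is $0$ or $1$, and it is $1$ if the subword contains the letter $k$ of $a_i$. So the columns defined by $\#\{j\in u_i:j>k\}=\max(l_i(k),M_2-k)$ have the required properties.

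Thus $p(a;0)$ is a Knuth invariant. For a column $u$ and $L>mM_2$ we have $p(a;u)=p(au^L;0)$, because an optimal chain must match one of the appended copies of $u$. Finally $p(a;\lambda)=p(a;\lambda\wedge0)$, and $\lambda\wedge0$ is a column. This proves the invariance.

(1) Lower every member of an optimal chain for $p(c;u+w)$ by $w$. This gives $p(c;u)\le p(c;u+w)+Sw$.

(2) The left side is the minimum of $\sum_id(c_i,u_i)+Su_S(k)$ over all chains of columns. By (4.5), $d(c_i,u_i)\ge c_i(k)-u_S(k)$. By (4.6), equality holds for $u_i=c_i\wedge(\iota_k+o(k))$.

(3) Put $\eta=p(bc;0)$. For a chain $u_0\le\dots\le u_S\le\lambda+w$, formula (4.4) splits the cost as

$$\Big(d(b,u_0)+\sum_{i\ge1}d(c_i,c_i\vee u_i)\Big)+\sum_{i\ge1}d(c_i,c_i\wedge u_i)\ \ge\ \eta+p(c;\lambda+w).$$

This proves one inequality.

For the other, take the largest $w$ that attains $\pi(c;\lambda)$. By (4.4) there is an optimal chain with $u_i\le c_i$. Suppose that $u_i\ne c_i$ for all $i$. Then the chain $c_i\wedge(u_i+1)$ lies below $\lambda+w+1$, and by (4.3) each of its $S$ terms is cheaper by at least one. This contradicts the choice of $w$. So $u_i=c_i$ for some $i$. Replacing $u_1,\dots,u_i$ by $c_1,\dots,c_i$, we may assume that $u_1=c_1$.

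Let $m=\max_k(b(k)-c_1(k))$. For any columns $v_0\le v_1$, (4.5) gives $d(b,v_0)+d(c_1,v_1)\ge m$. Hence $\eta\ge m$. The column $u_0=b^{\downarrow m}$ satisfies $u_0\le c_1$ and $d(b,u_0)\le\eta$. Placing it at the start of the chain completes the proof. ∎

Put $\eta_x=p(b'_xc^{x+1};0)$. We apply part 3 to the right side of (4.1). On the left side, we minimize separately over the last member of the chain and use part 1. The result is

$$\pi(c^{x+1};\lambda)+\eta_x=\pi(c^xb_x;\lambda)=\min_{\mu\le\lambda}\big(\pi(c^x;\mu)+d(b_x,\mu)\big),\tag{4.7}$$

where $\mu$ ranges over all profiles. For the empty carrier, part 1 and (4.5) give $\pi(0^S;\mu)=S\min\{w:\mu+w\ge0\}$.

Choose any $x_0$ such that all boxes $y\le x_0$ are empty. For $x>x_0$ define

$$V^{(k)}(x)=\min_{0\le\mu_{x_0}\le\dots\le\mu_{x-1}}\Big(\sum_{y=x_0}^{x-1}d(\beta_y,\mu_y)+S\mu_{x-1}(k)\Big).\tag{4.8}$$

Iterate (4.7) with $\lambda=\iota_k$, and add the same constant to all profiles of the chain to make it nonnegative. Part 2 then yields

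$$V^{(k)}(x)=\sum_ic^x_i(k)+\sum_{y<x}\eta_y.\tag{4.9}$$

### 4.3. From chains to loops

Define

$$\rho^{(k)}(x)=\sum_{y<x}\beta_y(k)=\sum_n\big(x-X^{(k)}_n\big)_+.$$

Since $X$ is interlacing, every loop satisfies

$$\Omega(\gamma)=\sum_{y\in\mathbb Z}\operatorname{arc}\{j:X^{(j)}_{\gamma(j)}\le y\}.\tag{4.10}$$

**Lemma 4.3.** $\displaystyle\rho^{(k)}(x)-V^{(k)}(x)=\max_{0\le n\le N}\big(nx-T^{(k)}_n-G^{(k)}_n\big)$.

*Proof.* We omit the superscript $k$.

*Step 1: an upper bound for $V$.* Fix $n$ and an optimal family $\Gamma$ for $G_n$, and delete its cells. Let $\mu_y(j)$ be the number of remaining cells on diagonal $j$ with $X\le y$.

In each zigzag the deleted cells form disjoint pairs of neighbours. The remaining cells therefore still alternate between the two diagonals, starting on the same one. So the $\mu_y$ form a chain of profiles. The difference $\beta_y-\mu_y$ is a sum of indicators of the sets in (4.10), and hence $\sum_yd(\beta_y,\mu_y)\le\sum_{\gamma\in\Gamma}\Omega(\gamma)$.

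Now replace $\mu_y$ by $\mu_y\wedge(\iota_k+w)$, where $w=n-|\Gamma|$. By (4.6), the extra cost at $y$ is at most $(\mu_y(k)-w)_+=(\beta_y(k)-n)_+$. Therefore

$$V(x)\le G_n+\sum_{i\ge n}(x-X_i)_+\le G_n+\rho(x)-nx+T_n.$$

*Step 2: the form of an optimal chain.* Refine $\beta_{x_0}\le\dots\le\beta_{x-1}$ to a chain of profiles $0=\alpha_0<\dots<\alpha_r=\beta_{x-1}$ in which each step adds one cell. Let $\ell_i\ge0$ count the $y$ in this range with $\beta_y=\alpha_i$.

In (4.8) we may replace $\mu_y$ by $\mu_y\wedge\beta_y$. On each stretch where $\beta_y$ is constant, we may then use the best value of $\mu_y$ throughout. Thus $V(x)$ is the minimum of

$$\sum_i\ell_i\,d(\alpha_i,\nu_i)+S\nu_r(k)$$

over the finitely many chains $0=\nu_0\le\dots\le\nu_r\le\alpha_r$. For small $\epsilon>0$, every chain that is optimal for the weights $\ell_i+\epsilon$ is also optimal for the weights $\ell_i$. Choose a pointwise minimal chain among those optimal for $\ell_i+\epsilon$. We claim that

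$$\nu_i-\nu_{i-1}\in\{0,\ \alpha_i-\alpha_{i-1}\}\quad\text{for all }i.\tag{4.11}$$

Let $\alpha_i=\alpha_{i-1}+\mathbf 1_j$, and suppose that $A=\nu_{i-1}$ differs from $B=\nu_i$. Write $f_-=d(\alpha_{i-1},\cdot)$ and $f_+=d(\alpha_i,\cdot)$. Optimality and minimality give

$$f_-(\nu)\ge f_-(A)\quad(A\le\nu\le B),\qquad f_+(\nu)>f_+(B)\quad(A\le\nu\le B,\ \nu\ne B).\tag{4.12}$$

For $i=1$ the first inequality holds because $f_-(A)=0$.

The difference $g=f_--f_+$ takes values in $\{-1,0,1\}$ and equals

$$g(\nu)=\bar\nu(j+1)-\bar\nu(j)=2\nu(j)-\nu(j-1)-\nu(j+1)+\text{const}.$$

If $g(\nu)=1$, then $\nu-\mathbf 1_j$ is a profile and $f_-(\nu-\mathbf 1_j)=f_+(\nu)$. If $g(\nu)=-1$, then $\nu+\mathbf 1_j$ is a profile and $f_+(\nu+\mathbf 1_j)=f_-(\nu)$. By (4.12) we have $g(B)>g(A)$, and hence $B(j)>A(j)$.

Next we show that $f_+(B)\ge f_-(A)$. If $g(B)\le0$, then $f_+(B)\ge f_-(B)\ge f_-(A)$. If $g(B)=1$, then $f_+(B)=f_-(B-\mathbf 1_j)\ge f_-(A)$.

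It follows that $f_+(A)>f_-(A)$, so $g(A)=-1$. The profile $A+\mathbf 1_j$ lies between $A$ and $B$, and $f_+(A+\mathbf 1_j)=f_-(A)\le f_+(B)$. By (4.12) it equals $B$. This proves (4.11).

*Step 3: a lower bound for $V$.* Call the cell added by $\alpha_i$ *deleted* if $\nu_i=\nu_{i-1}$. In any zigzag, both $\alpha$ and $\nu$ add cells to the two diagonals alternately, starting on the same one. When the first cell is deleted, the next cell lies on the wrong diagonal for $\nu$, so it is deleted too. After that the two chains are in step again, and the argument repeats. Hence the $i$th deleted cells of two adjacent diagonals are neighbours whenever both exist.

Let $a$ be the least number of deleted cells on a diagonal. For $i\le a$, the $i$th deleted cells of all diagonals form a loop $\gamma_i$, and these loops are disjoint. Let the deleted cells on diagonal $k$ be $n_1<\dots<n_{a+a'}$. They are all less than $m=\beta_{x-1}(k)$, and $\nu_r(k)=m-a-a'$.

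Let $(\mu_y)$ be the optimal chain in (4.8) that corresponds to $\nu$. Then $\beta_y-\mu_y$ counts the deleted cells with $X\le y$. We evaluate the cost level by level, using (4.3).

- By (4.10), a level $i\le a$ contributes $\Omega(\gamma_i)$.
- For $a<i\le a+a'$, the set $\{\beta_y-\mu_y\ge i\}$ is never the whole circle, and it contains $k$ for $X_{n_i}\le y<x$. This level contributes at least $x-X_{n_i}$.

Put $n=m-a'$. All $\gamma_i(k)$ are less than $n$, and $X_i$ weakly increases with $i$. Hence

$$V(x)\ge\sum_{i\le a}\Omega(\gamma_i)+(n-a)S+\sum_{i=n}^{m-1}(x-X_i)\ge G_n+\rho(x)-nx+T_n,$$

where we used $\rho(x)=mx-T_m$. Together with Step 1, this proves the lemma. ∎

*Proof of Theorem 4.1.* Let $X$ be the block coordinates of $b$, and define $X'$ by (3.1). Then $T'_n=T_n+G_n$. By Lemmas 4.3 and 3.2,

$$\rho^{(k)}(x)-V^{(k)}(x)=\max_n\big(nx-T'^{(k)}_n\big)=\sum_n\big(x-X'^{(k)}_n\big)_+.$$

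Put $\beta'_x(k)=\#\{n:X'^{(k)}_n\le x\}$. Taking the difference in $x$ and using (4.9), we obtain

$$\beta'_x(k)=\beta_x(k)-\sum_ic^{x+1}_i(k)+\sum_ic^x_i(k)-\eta_x.$$

Let $\#_k$ denote the number of occurrences of the letter $k$. Knuth equivalence preserves $\#_k$, so

$$\chi_k+\beta'_x(k-1)-\beta'_x(k)=\#_kb_x-\#_kc^{x+1}+\#_kc^x=\#_kb'_x.$$

Thus $\beta'_x$ is a profile that lifts $b'_x$. This holds for all $x$, since $x_0$ can be taken arbitrarily far to the left. In particular $X'$ is interlacing.

By (3.4), the least weight of a loop is the same for $X'$ as for $X$, so it is positive. By the bijection of section 4.1, the state $b'$ has $N$ blocks and its block coordinates are $X'$. ∎

By Greene's theorem, $\eta_x$ is the number of cells below row $M_2$ in the tableau of $c^xb_x$. So $\sum_x\eta_x$ is the conserved energy by which Yamada defines the soliton lengths [12]. Letting $x\to\infty$ in (4.9) and Lemma 4.3 gives $\sum_x\eta_x=G_N=\sum_i\min(Z_i,S)$. Combining this with (3.3), we obtain the following.

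**Corollary 4.4.** *The soliton lengths of any state are the numbers $Z_0,\dots,Z_{N-1}$ given by (3.4). If $S^{(t)}=S$ for all $t$, then $X_n^{(k,t)}-t\min(Z_n,S)$ is constant for large $t$.*

## 5. Concluding remarks

We have carried out the nonautonomous $(M_1,M_2)$-reduction proposed in [6] and solved it for arbitrary positive initial values. Its ultradiscrete limit is a finite Toda representation of the BBS with column boxes and rectangular carriers of any width. Several questions remain.

First, we have not treated boxes of larger capacity, carriers of another height, or periodic boundary conditions.

Second, the phases $W^{(k)}_I$ in (3.3) are defined as valuations of spectral data. A piecewise linear formula for them in terms of the initial array would be useful.

Third, the recurrence (3.2) uses $\binom K{M_2}$ auxiliary variables for each lattice site. The Plücker relations suggest that about $M_1M_2$ should suffice. Such a recurrence would also be the natural starting point for a rounding error analysis of the eigenvalue algorithm (2.1), extending the Hessenberg case [21].
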